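\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{Median of means in the frequency domain and Berry--Esseen bounds for Fisher information and entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How fast does a normalized sum of i.i.d.\ random vectors in $\R^d$ approach the normal law in Fisher information? The known non-asymptotic answers require a Poincar\'e inequality or a related spectral condition. We prove that four moments and finite Fisher information suffice for a bound of order $1/n$, with optimal dependence on the dimension and on the Fisher information. For relative entropy we obtain a bound that holds in every dimension, and we reduce the factor $e^{62D}$ known on the line, where $D$ is the relative entropy of one summand, to the optimal $e^{(2+o(1))D}$. For vectors of length $O(\sqrt d)$ we identify the sharp leading constant, with an error bound that applies once $n\gtrsim d\log d$. The proofs apply the permutation-invariant median of means estimator to the Fourier frequencies of the summands and expand the resulting operator in degenerate U-statistics of growing order.
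\end{abstract}

\section{Introduction.}

Let $X,X_1,X_2,\ldots$ be i.i.d.\ isotropic random vectors in $\R^d$, meaning that $\E X=0$ and $\E XX^T=I_d$. Put $S_n=X_1+\dots+X_n$ and $Z_n=S_n/\sqrt n$. If $f$ is the density of $X$ and $\gamma$ is the standard normal density, the relative entropy and the relative Fisher information of $X$ are
\[
D(X)=\int f\log\frac f\gamma,\qquad J(X)=\int f\Big|\nabla\log\frac f\gamma\Big|^2 .
\]
These are strong measures of non-normality: $2d_{\rm TV}^2\le D\le J/2$, where $d_{\rm TV}$ is the total variation distance to the normal law. We study the following problem. Assuming that $\beta:=\E|X|^4<\infty$, find an explicit $L$, depending only on the moments and the Fisher information of $X$, such that
\begin{equation}\label{eq:question}
J(Z_n)\le \frac Ln\quad\text{for all }n\ge1 .
\end{equation}
We ask the same question for $D(Z_n)$, with $D(X)$ in place of the Fisher information.

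The benchmark is set by the third moments. Let $X'$ be an independent copy of $X$, let $\kappa=\E X^{\otimes3}$ have Hilbert--Schmidt norm $|\kappa|$, and let $\omega=\E\ip X{X'}^4$. An elementary argument, recalled in Section \ref{sec:lower}, gives
\begin{equation}\label{eq:lower}
\sqrt{J(Z_n)}\ge\frac{|\kappa|}{\sqrt{2n}}-\frac{\sqrt\omega}{2n}.
\end{equation}
Hence $L$ cannot be smaller than $|\kappa|^2/2$. One would also like to know how large $n$ must be, compared to $d$, before this value is attained.

\subsection{Review of earlier results.}

\citet{Barron} proved that $D(Z_n)\to0$ as soon as it is finite. On the line, \citet{JB} and \citet{ABBN} obtained non-asymptotic bounds of order $1/n$ for laws that satisfy a Poincar\'e inequality. This assumption forces exponential tails and connected support. \citet{Johnson} relaxed it to a gap in the spectrum of a conditional expectation operator. In $\R^d$, explicit entropic bounds were found by \citet{CFP} under a Poincar\'e inequality and by \citet{EMZ} under log-concavity. \citet{Bonis} needs only four moments, but his bounds concern the weaker Wasserstein distance.

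The closest results without spectral assumptions are due to Bobkov, Chistyakov and G\"otze. They derived asymptotic expansions of $D(Z_n)$ and, on the line, of $J(Z_n)$ for a fixed distribution \citep{BCG13,BCGfisher}. The expansions identify the limit of $nJ(Z_n)$, but do not say when it is approached. In \citet{BCGbe} they proved a Berry--Esseen bound for entropy on the line, which for identically distributed summands reads $D(Z_n)\le Ce^{62D(X)}\beta/n$. To the best of our knowledge, \eqref{eq:question} has remained open even for $d=1$, and its entropic version has remained open for $d>1$.

\subsection{Outline of the contributions.}

Let $\Lambda$ be the largest eigenvalue of the Fisher information matrix of $X$. All constants $C$ below are absolute. Theorem \ref{th:fisher} resolves \eqref{eq:question} in every dimension with
\[
L=C\Lambda^2\beta .
\]
Neither factor can be improved. Corollary \ref{cor:burn} adds that $\Lambda$ only affects an initial period, after which $J(Z_n)\le C\beta/n$. Theorem \ref{th:sharp} and Corollary \ref{cor:sharp} show that \eqref{eq:lower} is essentially an equality for bounded vectors, in dimension almost proportional to $n$. Finally, Theorem \ref{th:entropy} assumes only that $D(X)$ and $\beta$ are finite and gives
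\[
D(Z_n)\le Ce^{2D(X)}(1+D(X))^7\,\frac\beta n
\]
in every dimension. The exponent $2$ is optimal.

Our main idea comes from robust statistics. \citet{Minsker22} studied the median of the averages over all subsets of a given size, an estimator proposed in \citet{Minsker19}. He analyzed it through an expansion in degenerate U-statistics whose order grows with the sample size, with constants that remain under control as the order grows; see also \citet{MinskerYao}. We apply this estimator, and an expansion of this kind, to \emph{frequencies}: random vectors whose density is the squared modulus of the Fourier transform of $\sqrt f$. Finite Fisher information says that the frequencies have two moments. Every translation equivariant estimator of their center produces an exact identity for shifts of the sum. Using the sample mean, one can expand this identity to first order only. The median of means has sub-Gaussian moments, so the expansion can be continued to growing order (Theorem \ref{th:expansion}). No lower bound on the density of $S_n$ is needed.

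Several other ingredients are classical. The link between Fisher information and the variance of the frequency, and the representation of the score of a sum as a conditional expectation, go back to \citet{Stam}. The use of Hoeffding's variance bounds for scores follows \citet{MB}. Lemma \ref{lem:exchange} is a weighted form of the method of exchangeable pairs of \citet{Stein}.

\subsection{Notation.}

The letters $C,c$ denote positive absolute constants whose values may vary, and $[M]=\{1,\ldots,M\}$. For a random vector $V$ we write $\|V\|=(\E|V|^2)^{1/2}$. We set $\kappa(u,v)=\E[X\ip Xu\ip Xv]$. Note that $\beta\ge d^2$ and $\omega\ge d^2$.

A vector $Y$ with density $\psi^2$, $\psi\ge0$, has finite Fisher information if $\psi$ belongs to the Sobolev space $H^1(\R^d)$. Its score is $\rho_Y=-2\nabla\psi/\psi$, its Fisher information matrix is $\I(Y)=\E\rho_Y(Y)\rho_Y(Y)^T$, and $\lambda(Y)$ is the largest eigenvalue of $\I(Y)$. Thus $\Lambda=\lambda(X)$. Standard facts about these objects are collected in Section \ref{sec:tools}.

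When $n$ is fixed, $V\simeq V'$ means that $\E[V-V'\mid S_n]=0$. Since $X_1\simeq S_n/n$ and $J(Z_n)=n\|\rho_{S_n}(S_n)-S_n/n\|^2$, we have
\begin{equation}\label{eq:reduce}
X_1\simeq\rho_{S_n}(S_n)+V\quad\Longrightarrow\quad J(Z_n)\le n\|V\|^2 .
\end{equation}
The symbols $\E_1$ and $\E'$ denote integration over $X_1$ only and over $X'$ only, where $X'$ is independent of the sample.

\section{The median of means estimator in the frequency domain.}

For $\theta\in\R^M$ and $1\le r\le M$, let $\bar\theta_A$ be the average of $\theta_j$ over $j\in A$, and define
\[
\wh\mu_{M,r}(\theta)=\operatorname{med}\big(\bar\theta_A:\ A\subseteq[M],\ |A|=r\big).
\]
The median of an even number of values is the midpoint of the two central ones. The function $\wh\mu_{M,r}$ is odd. It is also equivariant: adding a constant to every $\theta_j$ adds the same constant to $\wh\mu_{M,r}$.

\begin{lemma}\label{lem:mom}
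Let $\theta_1,\ldots,\theta_M$ be i.i.d.\ and symmetric. Put $k=\lfloor M/r\rfloor$ and $\pi(y)=\PP(\bar\theta_{[r]}>y)$.
\begin{enumerate}
\item[(a)] For $y\ge0$, $\ \PP(|\wh\mu_{M,r}|>y)\le2\big[4\pi(y)(1-\pi(y))\big]^{k/2}$.
\item[(b)] Let $\E\theta_1^2=\sigma^2$, $M\ge4K$ and $r=\lfloor M/(4K)\rfloor$. Then $\E\wh\mu_{M,r}^{2l}\le3(16K\sigma^2/M)^l$ for $1\le l\le K$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\wh\mu_{M,r}>y$, then the U-statistic of order $r$ with kernel $1\{\bar\theta_A>y\}$ is at least $1/2$. Since $\pi=\pi(y)\le1/2$, Fact \ref{fact:hoeffding} bounds the probability of this event by
\[
\inf_{t\ge0}\big[e^{-t/2}(1-\pi+\pi e^t)\big]^k=[4\pi(1-\pi)]^{k/2}.
\]
Part (a) follows by symmetry. For (b), let $y_0^2=2\sigma^2/r\le16K\sigma^2/M$. Chebyshev's inequality and symmetry give $4\pi(y)\le y_0^2/y^2$, so $\PP(|\wh\mu_{M,r}|>y)\le2(y_0/y)^k$. As $k\ge4l$, integration yields $\E\wh\mu_{M,r}^{2l}\le y_0^{2l}(1+4l/(k-2l))\le3y_0^{2l}$.
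\end{proof}

Only the order of these deviations will matter. We do not use the sharp constant obtained by \citet{Minsker22}.

Now let $Y_1,\ldots,Y_m$ be i.i.d.\ vectors with density $\psi^2$ and finite Fisher information. Set $T=Y_1+\dots+Y_m$ and $\Psi=\psi^{\otimes m}$. We use the Fourier transform $\wh\psi(p)=\int\psi(x)e^{-i\ip px}dx$. The \emph{frequencies} $p_1,\ldots,p_m$ are i.i.d.\ vectors with density $(2\pi)^{-d}|\wh\psi|^2$. They are symmetric because $\psi$ is real, and Plancherel's identity gives
\begin{equation}\label{eq:freq}
\E p_1p_1^T=\I(Y_1)/4 .
\end{equation}
To a complex function $\alpha$ of $p=(p_1,\ldots,p_m)$ with $\E|\alpha(p)|^2<\infty$ we associate the random variable
\[
W[\alpha]=\frac{\mathcal F^{-1}(\alpha\wh\Psi)}{\Psi}(Y_1,\ldots,Y_m).
\]
The map $W$ is linear, $W[1]=1$, and $\|W[\alpha]\|^2\le\E|\alpha(p)|^2$ by Plancherel's identity. If $\alpha(-p)=\overline{\alpha(p)}$, then $W[\alpha]$ is real. For $b\in\R^d$, we write $p+b$ for $(p_1+b,\ldots,p_m+b)$.

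\begin{lemma}\label{lem:shift}
Fix $a\in\R^d$. Suppose that $\E|\alpha(p)|^2<\infty$, that $\alpha(-p)=\overline{\alpha(p)}$, and that $\alpha(p+b)=e^{i\ip ab}\alpha(p)$ for all $p,b$. Then for every bounded measurable $\phi$,
\[
\E\big[W[\alpha]\,\phi(T)\big]=\E\big[W[\bar\alpha]\,\phi(T-a)\big].
\]
\end{lemma}

The proof is in Section \ref{sec:shift}. For $m=1$ and $\alpha(p)=e^{i\ip ap}$, the weight is $\psi(Y_1+a)/\psi(Y_1)$ and the identity is a change of variables. For larger $m$, the lemma allows us to replace the single frequency by any odd equivariant estimator. Here is a first consequence.

\begin{corollary}\label{cor:stam}
Let $v\in\R^d$ and $\mu=\wh\mu_{m,r}(\ip v{p_1},\ldots,\ip v{p_m})$. Then $\ip v{\I(T)v}\le4\E\mu^2$.
\end{corollary}

\begin{proof}
Lemma \ref{lem:shift} applies to $\alpha=e^{t i\mu}$ with $a=tv$. By dominated convergence, $W[e^{ti\mu}]=1+tW[i\mu]+o(t)$ in $L^2$. Take $\phi(x)=e^{i\ip bx}$ and differentiate at $t=0$. Together with Fact \ref{fact:score}, this gives
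\[
2\E\big[W[i\mu]e^{i\ip bT}\big]=-i\ip bv\,\E e^{i\ip bT}=-\E\big[\ip v{\rho_T(T)}e^{i\ip bT}\big]
\]
for all $b$. Hence $\ip v{\rho_T(T)}=-2\E[W[i\mu]\mid T]$, and the claim follows.
\end{proof}

\section{Expansion in U-statistics of growing order.}

We keep the setting of the previous section, with $m=2M$. For $\theta\in\R^M$, let $U_k(\theta)=\binom Mk^{-1}\sum_{|A|=k}\prod_{j\in A}\theta_j$, with $U_0=1$. For $a,a'\in\R^d$, define
\[
Q_k(a)=\frac{(-1/2)^k}{k!}\,U_k\big(\ip a{\rho_{Y_1}(Y_1)},\ldots,\ip a{\rho_{Y_1}(Y_M)}\big),\qquad
\xi(a,a')=\frac{|\ip a{\I(Y_1)a'}|}M,
\]
and $s(a)=\xi(a,a)^{1/2}$. Each $Q_k(a)$ is a completely degenerate U-statistic of order $k$. In particular, $Q_1(a)=-\frac12\ip a{\bar\rho}$, where $\bar\rho$ is the average of the scores of $Y_1,\ldots,Y_M$.

\begin{theorem}\label{th:expansion}
Let $K\ge2$ and $M\ge4K$. There are real random variables $W_a$, jointly measurable in $a\in\R^d$ and $(Y_1,\ldots,Y_{2M})$, with the following properties.
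\begin{enumerate}
\item[(i)] $\E[W_a\phi(T)]=\E[W_{-a}\phi(T-a)]$ for all bounded measurable $\phi$.
\item[(ii)] $W_a=1+\sum_{k=1}^{K-1}Q_k(a)+\mathcal E_a$, where $\|\mathcal E_a\|\le2(11s(a))^K$.
\item[(iii)] $\E Q_k(a)Q_l(a')=0$ for $k\ne l$, and $|\E Q_k(a)Q_k(a')|\le\xi(a,a')^k/k!$.
\item[(iv)] If $K=2$, then $\|W_a-1\|\le Cs(a)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Only one derivative of $\psi$ is assumed, yet the remainder has order $K$, and the constant $11$ does not depend on $K$. We will use the theorem with $K=2$ and with $K\approx\log n$.
\end{remark}

\begin{proof}
Put $\theta=(\ip a{p_j})_{j\le M}$. Let $\mu$ be the estimator $\wh\mu_{M,r}$, with $r=\lfloor M/(4K)\rfloor$, evaluated at $(\ip a{p_j})_{M<j\le2M}$. Define
\[
\alpha_a(p)=e^{i\mu}\sum_{k<K}\frac{i^k}{k!}U_k(\theta_1-\mu,\ldots,\theta_M-\mu),\qquad W_a=W[\alpha_a].
\]
Replacing $p$ by $p+b$ adds $\ip ab$ to $\mu$ and to each $\theta_j$. Moreover, $\alpha_a(-p)=\alpha_{-a}(p)=\overline{\alpha_a(p)}$. The estimates below show that $\alpha_a$ is square integrable, so Lemma \ref{lem:shift} gives (i). Since $\alpha_a(p)$ is continuous in $(a,p)$, a jointly measurable version of $W_a$ exists.

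We have $U_k(\theta_1-\mu,\ldots,\theta_M-\mu)=\sum_j\binom kjU_j(\theta)(-\mu)^{k-j}$, and therefore
\[
\alpha_a=\sum_{j<K}\frac{i^j}{j!}U_j(\theta)\cdot e^{i\mu}\sum_{l<K-j}\frac{(-i\mu)^l}{l!}.
\]
Taylor's formula for $e^{-i\mu}$ implies that
\begin{equation}\label{eq:taylor}
\Big|\alpha_a-\sum_{j<K}\frac{i^j}{j!}U_j(\theta)\Big|\le\sum_{j<K}\frac{|U_j(\theta)|\,|\mu|^{K-j}}{j!\,(K-j)!}.
\end{equation}
Write $s=s(a)$. By \eqref{eq:freq}, $\sigma^2:=\E\theta_1^2=Ms^2/4$. Distinct monomials in $U_j(\theta)$ are orthogonal, so
\[
\|U_j(\theta)\|^2=\sigma^{2j}\Big/\binom Mj\le(j\sigma^2/M)^j\le(4Ks^2)^j .
\]
Lemma \ref{lem:mom}(b) gives $\|\mu^l\|\le\sqrt3\,(2\sqrt Ks)^l$ for $l\le K$. Since $\theta$ and $\mu$ are independent, the $L^2$ norm of \eqref{eq:taylor} is at most
\[
\sqrt3\,(2\sqrt Ks)^K\,\frac{2^K}{K!}\le\sqrt3\,\Big(\frac{4es}{\sqrt K}\Big)^K\le2(11s)^K .
\]
Multiplication by $ip_j$ corresponds to the gradient in the $j$-th variable, and $\nabla\psi=-\frac12\rho_{Y_1}\psi$ almost everywhere. No variable is differentiated twice in $U_k$. Hence $W[i^kU_k(\theta)/k!]=Q_k(a)$, which proves (ii).

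The scores are independent and centered. This gives the orthogonality in (iii), as well as
\[
|\E Q_k(a)Q_k(a')|=\frac{|\ip a{\I(Y_1)a'}|^k}{4^k\,k!^2\binom Mk}\le\frac{k^k}{4^kk!}\cdot\frac{\xi(a,a')^k}{k!}\le\frac{\xi(a,a')^k}{k!}.
\]
Finally, if $K=2$, then $|\alpha_a-1|\le2|\mu|+|U_1(\theta)|$, and (iv) follows.
\end{proof}

The weights are used through the next identity. Suppose that $Y_1,\ldots,Y_{2M}$ are the sums of the $X_i$ over disjoint groups of equal size, whose union $B\subset[n]$ does not contain $1$. Let $g(X_1)$ be a vector-valued function of $X_1$. It may also depend on the variables $X_i$ with $i\notin B\cup\{1\}$, which we suppress from the notation.

\begin{lemma}\label{lem:exchange}
Let $\Delta=X_1-X'$. If $g(X_1)$ and $(g(X_1)-g(X'))W_\Delta$ are integrable, then
\[
g(X_1)-\E_1g(X_1)\simeq-\E'\big[(g(X_1)-g(X'))(W_\Delta-1)\big].
\]
\end{lemma}

\begin{proof}
Let $\phi$ be bounded and condition on the variables outside $B\cup\{1\}$, whose sum we call $z$. By Theorem \ref{th:expansion}(i), the function $(x,x')\mapsto\E[W_{x-x'}\phi(x+T+z)]$ is symmetric. The function $g(x)-g(x')$ is antisymmetric, so $\E[(g(X_1)-g(X'))W_\Delta\,\phi(S_n)]=0$. This is the claim.
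\end{proof}

\section{Implications for the Fisher information.}

We begin with the answer to question \eqref{eq:question}.

\begin{theorem}\label{th:fisher}
Let $X$ be isotropic, with $\beta<\infty$ and finite Fisher information. Then for all $n\ge1$,
\[
J(Z_n)\le\frac Cn\,\E\ip X{\I(X)X}^2\le\frac{C\Lambda^2\beta}n .
\]
Moreover, for $n\ge32$, $\ J(Z_n)\le C\beta\,\lambda(Z_{\lfloor n/32\rfloor})^2/n$.
\end{theorem}

\begin{remark}
The examples in Section \ref{sec:lower} show that $\sup_nnJ(Z_n)$ can be of order $\beta\asymp d^2$ when $\Lambda\le2$, and of order $\Lambda^2$ when $\beta\le3$.
\end{remark}

\begin{proof}
For $n<32$, Fact \ref{fact:score} gives $J(Z_n)\le\operatorname{tr}\I(X)=\E\ip X{\I(X)X}$. This suffices because $\operatorname{tr}\I(X)\ge1$. Let $n\ge32$, and put $\ell=\lfloor n/32\rfloor$ and $\beta_\ell=\E\ip X{\I(Z_\ell)X}^2$. Since $\I(Z_\ell)\preceq\I(X)$, all the claims follow from the bound $J(Z_n)\le C\beta_\ell/n$, which we now prove.

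Apply Theorem \ref{th:expansion} with $K=2$ and $M=8$ to the sums over $16$ groups of size $\ell$. Their union $B$ avoids the index $1$ and has at most $n/2$ elements. Here $s(a)^2=\ip a{\I(Z_\ell)a}/(8\ell)$. As $\I(Z_\ell)\succeq I_d$,
\begin{equation}\label{eq:moments}
\E s(\Delta)^4\le C\beta_\ell/n^2,\qquad\E|\Delta|^2s(\Delta)^2\le C\beta_\ell/n .
\end{equation}
Lemma \ref{lem:exchange} with $g(x)=x$ gives
\[
X_1\simeq V(X_1):=-\E'[\Delta(W_\Delta-1)].
\]
By Theorem \ref{th:expansion}(iv) and \eqref{eq:moments}, $\|V(X_1)\|^2\le C\beta_\ell/n$. We treat $\bar V=\E_1V(X_1)$ and $V(X_1)-\bar V$ separately.

Since $\E\Delta\Delta^T=2I_d$, Theorem \ref{th:expansion}(ii) shows that $\bar V=\bar\rho-\E_1\E'[\Delta\,\mathcal E_\Delta]$. By Fact \ref{fact:score}, $\bar\rho\simeq\rho_{S_n}(S_n)$. The coordinates of $\Delta/\sqrt2$ are orthonormal, so Bessel's inequality gives
\[
\big\|\E_1\E'[\Delta\,\mathcal E_\Delta]\big\|^2\le2\,\E\,\mathcal E_\Delta^2\le C\,\E s(\Delta)^4\le C\beta_\ell/n^2 .
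\]
Next, exchangeability implies that
\[
V(X_1)-\bar V\simeq\frac1{n-|B|}\sum_{i\notin B}\big(V(X_i)-\bar V\big).
\]
Given the variables in $B$, the terms are independent and centered. The squared norm of the right side is therefore at most $2\|V(X_1)\|^2/n\le C\beta_\ell/n^2$. It remains to apply \eqref{eq:reduce}.
\end{proof}

The last statement of Theorem \ref{th:fisher} can be iterated, because $\lambda(Z_n)\le1+J(Z_n)$. After an initial period, the Fisher information of $X$ drops out of the bound.

\begin{corollary}\label{cor:burn}
In the setting of Theorem \ref{th:fisher}, suppose that $\lambda(Z_k)\le\Lambda_0$ for all $k\ge m$. Then
\[
J(Z_n)\le C\beta/n\qquad\text{whenever }n\ge C(m+\beta\Lambda_0)\log^5(e\Lambda_0).
\]
In particular, this holds with $m=1$ and $\Lambda_0=\Lambda$.
\end{corollary}

The proof is in Section \ref{sec:burn}. The bound $\beta/n$ is small only if $n\gg d^2$. We now use expansions of growing order to reach higher dimensions and the sharp constant.

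\begin{theorem}\label{th:sharp}
Let $X$ be isotropic with finite Fisher information, and let $|X|\le R$ almost surely. If $n\ge3$ and $n\ge C\Lambda R^2\log n$, then for every integer $1\le\ell<n/2$,
\[
\sqrt{J(Z_n)}\le\frac{\lambda(Z_\ell)}{1-2\ell/n}\cdot\frac{|\kappa|}{\sqrt{2n}}+C\,\frac{\Lambda^{3/2}\sqrt\omega}n .
\]
\end{theorem}

\begin{remark}
Suppose that $\Lambda=O(1)$, $R^2=O(d)$, and $\E\ip Xv^4=O(1)$ uniformly over unit vectors $v$. Then $\omega=O(d^2)$ and $|\kappa|^2=\E\ip X{X'}^3\le\sqrt{d\omega}=O(d^{3/2})$. Taking $\ell=1$, we see that $J(Z_n)\to0$ whenever $n\gg d^{3/2}$. If $\kappa=0$, then $n\gg d\log d$ is enough, and $J(Z_n)=O(d^2/n^2)$. The same conclusions follow for $D(Z_n)$ and $d_{\rm TV}^2$.
\end{remark}

\begin{proof}
If $C$ is large, the hypothesis forces $n$ to exceed any prescribed absolute constant. Let $K=\lceil\log n\rceil\ge4$. Choose disjoint blocks $B_1,\ldots,B_K\subset\{2,\ldots,n\}$ with $|B_t|=2M_t$, where $M_t=\lfloor n/20\rfloor$ for $t\le3$ and $M_t=\lfloor n/(4K)\rfloor$ for $t>3$. Then $M_t\ge4K$. Apply Theorem \ref{th:expansion} to each block, taking the individual summands as the $Y_j$, and mark the resulting objects with the index $t$.

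For $|a|,|a'|\le2R$, the hypothesis ensures that $\xi_t(a,a')\le4\Lambda R^2/M_t\le\delta:=10^{-4}$. Consequently $\|\mathcal E^t_a\|\le2e^{-2K}\le2n^{-2}$. By part (iii) of the theorem, the sums $P^{t,j}_a=\sum_{k=j}^{K-1}Q^t_k(a)$ with $j\ge1$ satisfy
\begin{equation}\label{eq:kernel}
|\E P^{t,j}_aP^{t,j}_{a'}|\le2\xi_t(a,a')^j .
\end{equation}

\emph{Step 1: iteration.} Define $g_0(x)=x$ and
\begin{equation}\label{eq:recursion}
g_t(x)=-\E'\big[(g_{t-1}(x)-g_{t-1}(X'))P^{t,1}_{x-X'}\big],\qquad h_t=\E_1g_t(X_1).
\end{equation}
We abbreviate $g_t(X_1)$ to $g_t$. Apart from $X_1$, it depends only on the blocks $B_1,\ldots,B_t$. Jensen's inequality and \eqref{eq:kernel} give $\|g_t\|\le2\sqrt\delta\,\|g_{t-1}\|$, so $\|g_t\|\le50^{-t}\sqrt d$. Lemma \ref{lem:exchange}, applied with the block $B_t$, gives
\[
g_{t-1}-h_{t-1}\simeq g_t+e_t,\qquad\|e_t\|\le3n^{-2}\|g_{t-1}\|,
\]
where $e_t$ is the contribution of $\mathcal E^t$. Since $h_0=0$, we conclude that
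\begin{equation}\label{eq:iterated}
X_1\simeq\sum_{t=1}^Kh_t+e,\qquad e=g_K-h_K+\sum_{t=1}^Ke_t,\qquad\|e\|\le C\sqrt d\,n^{-2}.
\end{equation}

\emph{Step 2: terms of degree at least three.} Let $X^{(0)},X^{(1)},\ldots$ be independent copies of $X$, independent of the sample, and let $\E_*$ denote integration over them. Unrolling \eqref{eq:recursion} writes $h_b$ as a signed sum of $2^b$ terms of the form
\[
H=\E_*\Big[X^{(i)}\prod_{t=1}^bF^t_{\Delta_t}\Big].
\]
Here $F^t=P^{t,1}$, and each $\Delta_t$ is a difference of two of the copies. We bound $H$ in a slightly more general situation. Suppose that $F^t_a$ is a function of the block $B_t$ with $|\E F^t_aF^t_{a'}|\le2\xi_t(a,a')^{j_t}$, where all $j_t\ge1$ and $\sum_{t\le\min(b,3)}j_t\ge3$. Let a tilde mark a second, independent set of copies. By independence of the blocks,
\[
\|H\|^2\le\E\Big[|\ip{X^{(i)}}{\wt X^{(i)}}|\prod_{t=1}^b2\xi_t(\Delta_t,\wt\Delta_t)^{j_t}\Big].
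\]
The tensor $\Theta=\E X^{\otimes4}$ has $|\Theta|^2=\omega$. Hence
\[
\E\ip X{\I(X)X'}^4=\ip\Theta{\I(X)^{\otimes4}\Theta}\le\Lambda^4\omega,
\]
and the $L^4$ norm of $\xi_t(\Delta_t,\wt\Delta_t)$ is at most $4\Lambda\omega^{1/4}/M_t$. Keep three factors $\xi_t$ with $t\le3$, counted with multiplicity, and bound the others by $\delta$. H\"older's inequality yields
\begin{equation}\label{eq:term}
\|H\|\le C(2\delta)^{\max(b-3,0)/2}\,\varepsilon,\qquad\varepsilon:=\sqrt{\omega\Lambda^3/n^3}.
\end{equation}
As $2\sqrt{2\delta}<1/2$, it follows that $\sum_{b\ge3}\|h_b\|\le C\varepsilon$.

\emph{Step 3: the first two terms.} With $\Delta=X^{(0)}-X^{(1)}$, we have $h_1=-\E_*[\Delta P^{1,1}_\Delta]$. The term $Q^1_1$ contributes $\bar\rho_1$, and the term $Q^1_2$ contributes zero because $\Delta$ is symmetric. By \eqref{eq:term} with $j_1=3$, $\|h_1-\bar\rho_1\|\le C\varepsilon$.

The expression for $h_2$ is bilinear in $(P^{1,1},P^{2,1})$. Split it into the contributions of $(Q^1_1,Q^2_1)$, $(Q^1_1,P^{2,2})$ and $(P^{1,2},P^{2,1})$. The last two have norm at most $C\varepsilon$ by \eqref{eq:term}. In the first, $g_1(x)$ is replaced by $\frac12(xx^T+I_d)\bar\rho_1$. Its contribution is therefore
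\[
\E_*\Big[\tfrac12\big(X^{(0)}X^{(0)T}+I_d\big)\bar\rho_1\,\ip{X^{(0)}}{\bar\rho_2}\Big]=\tfrac12\kappa(\bar\rho_1,\bar\rho_2).
\]
Combining these estimates with \eqref{eq:iterated} and $d\le\omega$, we obtain
\[
X_1\simeq\rho_{S_n}(S_n)+\tfrac12\kappa(\bar\rho_1,\bar\rho_2)+V,\qquad\|V\|\le C\varepsilon .
\]

\emph{Step 4: the constant.} Form $q=\lfloor n/\ell\rfloor\ge2$ disjoint groups of size $\ell$, and let $\zeta_1,\ldots,\zeta_q$ be the scores of their sums, evaluated at these sums. Exchangeability and Fact \ref{fact:score} give
\[
\kappa(\bar\rho_1,\bar\rho_2)\simeq\kappa(\zeta_1,\zeta_2)\simeq\binom q2^{-1}\sum_{i<j}\kappa(\zeta_i,\zeta_j).
\]
The summands are orthogonal, and each has norm at most $|\kappa|\lambda(Z_\ell)/\ell$. The norm of the right side is thus at most
\[
\frac{\sqrt2\,|\kappa|\lambda(Z_\ell)}{\ell(q-1)}\le\frac{\sqrt2\,|\kappa|\lambda(Z_\ell)}{n-2\ell}.
\]
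The theorem now follows from \eqref{eq:reduce}.
\end{proof}

\begin{corollary}\label{cor:sharp}
In the setting of Theorem \ref{th:sharp}, let $d$ and the law of $X$ depend on $n$. Assume that $\Lambda=O(1)$, $R^2\log n=o(n)$ and $\omega=o(n^2)$. Then $J(Z_n)\to0$ if and only if $|\kappa|^2=o(n)$, and in that case
\[
\sqrt{J(Z_n)}=(1+o(1))\frac{|\kappa|}{\sqrt{2n}}+O\Big(\frac{\sqrt\omega}n\Big).
\]
\end{corollary}

\begin{proof}
Necessity and the lower bound follow from \eqref{eq:lower}. If $|\kappa|^2=o(n)$, choose $\ell=o(n)$ such that $R^2\log n=o(\ell)$, $|\kappa|^2=o(\ell)$ and $\omega=o(\ell^2)$. Theorem \ref{th:sharp}, applied to the sample size $\ell$ with groups of size one, gives $J(Z_\ell)\to0$. Hence $\lambda(Z_\ell)\to1$. Now apply the theorem to the sample size $n$ with groups of size $\ell$.
\end{proof}

\section{Implications for the relative entropy.}

If only $D(X)$ is finite, the Fisher information of $Z_n$ can be infinite for all $n$, and the frequencies need not have any moments. Their median is nevertheless well behaved.

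\begin{theorem}\label{th:entropy}
Let $X$ be isotropic with $\beta<\infty$ and $D_0:=D(X)<\infty$. Then
\[
D(Z_n)\le C\beta/n\qquad\text{whenever }n\ge C\beta e^{2D_0}(1+D_0)^6 .
\]
Consequently, $D(Z_n)\le C\beta e^{2D_0}(1+D_0)^7/n$ for all $n\ge1$.
\end{theorem}

\begin{remark}
Section \ref{sec:lower} shows that in neither statement can $e^{2D_0}$ be replaced by $e^{(2-\eta)D_0}$ with $\eta>0$.
\end{remark}

The main step is a bound on the Fisher information of a sum in terms of the entropy of one summand.

\begin{lemma}\label{lem:regular}
Suppose that $X$ has finite Fisher information and $D(X)\le D_0$. Then for all $m\ge2$,
\[
\I(Z_m)\preceq Ce^{2D_0}\big(I_d+\eta_m\,\I(X)\big),\qquad\eta_m=\exp\big(-cme^{-2D_0}\big).
\]
\end{lemma}

\begin{proof}
Fix a unit vector $v$. After a rotation, we may assume that it is the first coordinate vector. Let $\theta=\ip v{p_1}$, where $p_1$ is the frequency of $X$. We first show that
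\begin{equation}\label{eq:smallball}
\PP(|\theta|\le y)\ge c\,y\,e^{-D_0},\qquad0<y\le1 .
\end{equation}
Let $\chi$ be the convolution of the Fej\'er kernel $(1-\cos x)/x^2$ with $1/(1+x^2)$, normalized in $L^2(\R)$. Its Fourier transform is supported in $[-1,1]$, and $\chi(x)\ge c/(1+x^2)$. Let $\gamma'$ be the standard normal density on $\R^{d-1}$, and set
\[
u(x)=\sqrt y\,\chi(yx_1)\sqrt{\gamma'(x_2,\ldots,x_d)} .
\]
This is a unit vector in $L^2(\R^d)$ with spectrum in the slab $\{p:|\ip vp|\le y\}$, and $u\ge c\sqrt{y\gamma}$. The probability in \eqref{eq:smallball} is the squared norm of the projection of $\sqrt f$ onto the functions with spectrum in this slab. It is therefore at least
\[
\Big(\int u\sqrt f\Big)^2\ge cy\Big(\int\sqrt{f\gamma}\Big)^2\ge cy\,e^{-D_0},
\]
where the last step is Jensen's inequality. This proves \eqref{eq:smallball}.

Let $\mu=\wh\mu_{m,1}$ be the median of $m$ independent copies of $\theta$, and let $\pi(y)=\PP(\theta>y)$. By symmetry, $4\pi(y)(1-\pi(y))=1-\PP(|\theta|\le y)^2$. Lemma \ref{lem:mom}(a) and \eqref{eq:smallball} imply that
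\[
\PP(|\mu|>y)\le\begin{cases}2\exp(-cmy^2e^{-2D_0}),&y\le1,\\[2pt] 8\pi(y)\exp(-c(m-2)e^{-2D_0}),&y>1.\end{cases}
\]
Integration gives $m\E\mu^2\le Ce^{2D_0}+Cm\exp(-cme^{-2D_0})\E\theta^2$. After decreasing $c$, the second term is at most $Ce^{2D_0}\eta_m\E\theta^2$. Since $\I(Z_m)=m\I(S_m)$, Corollary \ref{cor:stam} and \eqref{eq:freq} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:entropy}]
We use the Ornstein--Uhlenbeck evolution of Fact \ref{fact:ou}. The vector $X^t$ is isotropic, with $D(X^t)\le D_0$ and $\E|X^t|^4\le C\beta$. Moreover, $Z_n^t$ is distributed as the normalized sum of $n$ independent copies of $X^t$.

Write $n=A\beta e^{2D_0}(1+D_0)^6$, where $A$ exceeds a large absolute constant. Let $\tau=e^{-2D_0}/n$, and let $m\ge2$ be the least integer with $\eta_m\le e^{-3D_0}/n$. Since $\log n\le\log A+\log\beta+8D_0$,
\[
m\le Ce^{2D_0}(D_0+\log n)\le C\beta e^{2D_0}(1+D_0)\log A .
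\]
In particular, $m\le n$. By Fact \ref{fact:ou},
\[
D(Z_n)\le\int_0^\tau J(Z_n^t)\,dt+\tfrac12J(Z_n^\tau).
\]

We have $\lambda(X^\tau)\le1/\tau$ and $\eta_m\le\tau$. Lemma \ref{lem:regular} therefore gives $\lambda(Z_k^\tau)\le\Lambda_0:=Ce^{2D_0}$ for all $k\ge m$. For large $A$, the hypothesis of Corollary \ref{cor:burn} holds for $X^\tau$, so $J(Z_n^\tau)\le C\beta/n$.

For the integral, take traces in Lemma \ref{lem:regular} and use $\int_0^\tau J(X^t)\,dt\le D_0$. This yields
\[
\int_0^\tau J(Z_n^t)\,dt\le Ce^{2D_0}\big(2d\tau+\eta_nD_0\big)\le\frac{C(d+1)}n\le\frac{C\beta}n .
\]
The first claim follows. The second follows from the first and the bound $D(Z_n)\le D_0$.
\end{proof}

\section{Open questions.}

We mention three problems that our arguments leave open.
\begin{itemize}
\item[(i)] The theorem of \citet{BCGbe} also covers summands that are not identically distributed, while ours do not. Do Theorems \ref{th:fisher} and \ref{th:entropy} extend to that setting, with a Lyapunov ratio in place of $\beta/n$?
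\item[(ii)] The powers of $1+D_0$ and of $\log(e\Lambda_0)$ come from the iteration in Corollary \ref{cor:burn} and the smoothing step that follows it. Is it true that $D(Z_n)\le C\beta e^{2D_0}/n$? For product measures $D_0$ is proportional to $d$, so a bound in terms of a directional version of entropy would also be of interest.
\item[(iii)] Can boundedness in Theorem \ref{th:sharp} be replaced by a moment condition without worsening the dependence on the dimension?
\end{itemize}

\section{Remaining proofs.}

\subsection{Standard tools.}\label{sec:tools}

\begin{fact}[\citealp{Stam,JB}]\label{fact:score}
Let $Y$ have finite Fisher information. Then $\E[\rho_Y(Y)\phi(Y)]=\E\nabla\phi(Y)$ for smooth $\phi$ such that $\phi(Y)$ and $\nabla\phi(Y)$ are square integrable. If $Y'$ is independent of $Y$, then $Y+Y'$ has finite Fisher information and
\[
\rho_{Y+Y'}(Y+Y')=\E[\rho_Y(Y)\mid Y+Y'].
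\]
Consequently, $\I(Z_n)\preceq\I(X)$. If $Y$ is isotropic, then $\I(Y)\succeq I_d$ and $J(Y)=\operatorname{tr}\I(Y)-d$, so that $\lambda(Y)\le1+J(Y)$.
\end{fact}

\begin{fact}[\citealp{Hoeffding}]\label{fact:hoeffding}
Let $U$ be a U-statistic of order $r$ based on $M$ i.i.d.\ variables, whose kernel takes values in $\{0,1\}$ and has mean $\pi$. Then $\E e^{tkU}\le(1-\pi+\pi e^t)^k$ for $t\ge0$, where $k=\lfloor M/r\rfloor$.
\end{fact}

\begin{fact}[\citealp{Stam,Gross,Barron}]\label{fact:ou}
Let $Y$ be isotropic with $D(Y)<\infty$, and let $Y^t=e^{-t}Y+\sqrt{1-e^{-2t}}\,G$, where $G$ is an independent standard normal vector. Then for $t>0$,
\[
\I(Y^t)\preceq(1-e^{-2t})^{-1}I_d,\qquad D(Y)=D(Y^t)+\int_0^tJ(Y^u)\,du,\qquad D(Y^t)\le\tfrac12J(Y^t).
\]
Moreover, $D(Z_n)\le D(X)$ by the entropy power inequality.
\end{fact}

\subsection{Proof of Lemma \ref{lem:shift}.}\label{sec:shift}

A finite signed measure is determined by its Fourier transform, so it suffices to consider $\phi(x)=e^{i\ip bx}$. The functions $\mathcal F^{-1}(\alpha\wh\Psi)$ and $\mathcal F^{-1}(\bar\alpha\wh\Psi)$ are real. Multiplying $\Psi(y_1,\ldots,y_m)$ by $e^{\mp i\ip b{y_1+\dots+y_m}}$ changes its Fourier transform to $\wh\Psi(p\pm b)$. Parseval's identity gives
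\begin{align*}
\E\big[W[\alpha]e^{i\ip bT}\big]&=(2\pi)^{-dm}\int\alpha(p)\,\wh\Psi(p)\,\overline{\wh\Psi(p+b)}\,dp,\\
\E\big[W[\bar\alpha]e^{i\ip bT}\big]&=(2\pi)^{-dm}\int\alpha(p)\,\overline{\wh\Psi(p)}\,\wh\Psi(p-b)\,dp .
\end{align*}
Substitute $p+b$ for $p$ in the second integral. By equivariance, it equals $e^{i\ip ab}$ times the first, as required.\qed

\subsection{Proof of Corollary \ref{cor:burn}.}\label{sec:burn}

Let $C_1$ be the constant in the last statement of Theorem \ref{th:fisher}. Put $n_j=\lfloor n/32^j\rfloor$ and $x_j=\lambda(Z_{n_j})$. Let $i_0\ge0$ be the least integer with $2^{i_0}\ge1+\log_2\Lambda_0$, and let $j_0=i_0+1$. Then $32^{j_0}\le C\log^5(e\Lambda_0)$, so the hypothesis ensures that $n_{j_0}\ge\max(m,8C_1\beta\Lambda_0)$. Hence $x_{j_0}\le\Lambda_0$, and for $j<j_0$,
\[
x_j\le1+J(Z_{n_j})\le1+\frac{x_{j+1}^2}{8\Lambda_0}.
\]
Using $\Lambda_0\ge1$ and $(u+v)^2\le2u^2+2v^2$, we find by induction that $x_{j_0-i}\le2+\Lambda_02^{1-2^i}$. The choice $i=i_0$ gives $x_1\le3$. Therefore $J(Z_n)\le9C_1\beta/n$.\qed

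\subsection{Lower bounds.}\label{sec:lower}

\emph{Proof of \eqref{eq:lower}.} We may assume that $J(Z_n)<\infty$ and $\kappa\ne0$. Let $\phi(z)=\kappa(z,z)-\E\kappa(Z_n,Z_n)$. Since $\E\operatorname{div}\phi(Z_n)=0$, Fact \ref{fact:score} gives
\[
\E\ip{Z_n-\rho_{Z_n}(Z_n)}{\phi(Z_n)}=|\kappa|^2/\sqrt n .
\]
Bessel's inequality implies that $\E|\kappa(X,X)|^2\le\omega$. Separating the diagonal and off-diagonal terms of $\kappa(S_n,S_n)$, which are orthogonal, we get $\|\phi(Z_n)\|^2\le2|\kappa|^2+\omega/n$. By the Cauchy--Schwarz inequality,
\[
\sqrt{nJ(Z_n)}\ge\frac{|\kappa|^2}{\sqrt2|\kappa|+\sqrt{\omega/n}}\ge\frac{|\kappa|}{\sqrt2}-\frac12\sqrt{\frac\omega n}.
\]

\emph{Dependence on the dimension.} Let $\zeta$ be uniform on the $d+1$ vertices of a centered regular simplex with $|\zeta|^2=d$, and let $X=(\zeta+G)/\sqrt2$ with $G$ an independent standard normal vector. Then $X$ is isotropic, $\Lambda\le2$ and $\beta\le Cd^2$. Distinct vertices have inner product $-1$, so $|\kappa|^2=d(d-1)/8$. By \eqref{eq:lower}, $\liminf_nnJ(Z_n)\ge d(d-1)/16$.

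\emph{Dependence on $\Lambda$ and $D_0$.} Let $d=1$ and $X=\sqrt{1-\sigma^2}\,\zeta+\sigma G$, where $\zeta$ is a random sign and $\sigma$ is small. Then
\[
\beta\le3,\qquad\Lambda\le\sigma^{-2},\qquad\log\frac1{2\sigma}\le D_0\le\log\frac1\sigma .
\]
Take $n=\lfloor\sigma^{-2}\rfloor$ and $t=\pi\sqrt{n/(1-\sigma^2)}$, so that $|\E\cos(tZ_n)|=e^{-t^2\sigma^2/2}\ge e^{-\pi^2}$. Fact \ref{fact:score} with $\phi(z)=\sin(tz)$ gives $1+J(Z_n)\ge t^2e^{-2\pi^2}$. Since $\E\cos(tG)\to0$ as $\sigma\to0$, Pinsker's inequality gives $D(Z_n)\ge c$. Thus
\[
nJ(Z_n)\ge c\Lambda^2,\qquad nD(Z_n)\ge ce^{2D_0},
\]
while $\Lambda$ and $D_0$ tend to infinity as $\sigma\to0$. The example also shows that the powers of $\Lambda$ and $e^{D_0}$ in the thresholds of Corollary \ref{cor:burn} and Theorem \ref{th:entropy} cannot be lowered.

\end{document}
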